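\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{assumptionR}{Assumption R}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Xl}{\underline{X}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\title{The Gatekeeping Expert's Dilemma across All Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expert with a veto wants to guide an agent without showing him how far he can push. Matsuno (2025) resolves this dilemma with an optimal partition of her information into intervals, assuming a log-concave prior, quadratic loss, pure strategies, and non-overlapping messages. I remove these assumptions. For every prior and every convex loss, each equilibrium with interval messages, mixed or not, gives the expert the payoffs of a lottery over partitions. An optimal partition exists. If the prior is atomless, it is an equilibrium, and every optimal equilibrium maximizes acceptance. The regularity condition behind this result cannot be dropped. The restriction to intervals, however, is costly: in Matsuno's model, messages made of two intervals always do strictly better. Under a local no-gambling condition, I solve for the least loss across all truthful languages. In his leading example it is less than half the loss of the optimal partition.
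\end{abstract}

\begin{description}
\item[Keywords:] Gatekeeper, Disclosure, Auditing, Veto Bargaining, Information Design
\item[JEL Classification:] C72, D82, D83, M42
\end{description}

\section{Introduction}

An auditor cannot write her client's financial statements. She can refuse to sign them, and she can say beforehand something about what she would sign. Bank supervisors and licensing agencies are in a similar position. \citet{M} calls such a party a \emph{gatekeeping expert} and identifies her dilemma. If she says nothing, she often has to reject the manager's report. If she says everything, he asks for the most she will tolerate. How well can she do?

Matsuno's answer is that she should cut the possible values of her preferred report into intervals and disclose the one that contains it. His main result, Theorem 1 together with the Maximal Acceptance Lemma, says that a solution to the optimal partition problem is an equilibrium and that it maximizes the probability of acceptance. The prior is log-concave, the auditor's loss is quadratic, and the manager's payoff is linear. Strategies are pure, and the auditor's strategy is represented by a partition from the outset.

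This leaves two questions. The first is whether the partition is best among all equilibria with interval messages. Messages can overlap, the manager can randomize, and the auditor can mix between messages that lead to different lotteries. Equilibria with all three features exist in Matsuno's leading example. The second question is whether the auditor loses by speaking only in intervals.

Theorem \ref{thm:interval} settles the first question. For an arbitrary prior, every equilibrium with interval messages gives the auditor, type by type, the payoff of a lottery over partitions in which the manager does not gamble. Cheap talk may be added without changing this conclusion. An optimal partition exists. For atomless priors it is an equilibrium, and every optimal equilibrium has the maximal acceptance property. The manager's payoff can be any continuous, strictly increasing function. The auditor's loss needs only to be regular, with a nonzero slope, at the highest report she accepts, as every convex loss is. Without this condition the theorem is false (Example \ref{ex:flat}).

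The reason is as follows. A report is optimal for the manager only if some types who send his message barely accept it. With interval messages, these types can switch to any overlapping message. Their incentives force the lotteries after two overlapping messages to coincide until one of them stops. The lotteries can then be sliced by quantile, and each slice is a partition.

The answer to the second question is that intervals are costly. For every prior in Matsuno's model with any gain to be had, unions of two intervals do strictly better. As the auditor becomes more independent, intervals secure at most three quarters of her first-best gain, whereas unions of two intervals secure all of it (Proposition \ref{prop:two}).

Theorem \ref{thm:rich} then bounds the loss in every truthful language by the expectation of an explicit function of the auditor's type. The bound is exact under a local no-gambling condition, which holds whenever Matsuno's no-gambling constraint is nowhere relevant. The optimal pools are overlapping truncated Pareto distributions. In the uniform case the loss is of third order in the auditor's tolerance, compared with second order for partitions. I do not obtain the exact value when the local condition fails.

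\subsection{Related Literature}

The closest work, besides \citet{M}, concerns disclosure to a monopolist. \citet{GOZ} and \citet{ALV} study partitional disclosure by a buyer. The latter show that efficient partitions are without loss when messages are intervals, by an argument in which the price is a deterministic function of the message. Theorem \ref{thm:interval} allows random offers and a sender who dislikes offers that are too low as well as too high. \citet{WZ} remove the receiver's randomization in disclosure games with two actions by means of a uniformly drawn threshold. My slicing is in the same spirit. With a continuum of actions, the difficulty is to show that the lotteries are nested.

\citet{AKZ} prove that, in a broad class of games including monopoly pricing and veto bargaining, rich evidence approximately supports every payoff attainable by information design \citep{KG}. They also show that interval messages generally fall short in monopoly pricing. Lemma \ref{lem:pure} is a version of their approximation for the present model. My contribution in Section \ref{sec:rich} is to solve the design problem and to show what two intervals achieve.

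The Pareto pools are the equal-revenue markets of \citet{BBM}, and the lower bound uses a price function in the manner of \citet{DM}. \citet{AGB} characterize optimal segmentations with finitely many types when the designer has a supermodular objective and always prefers lower prices. The auditor's objective is not monotone in the report.

\section{An Example}\label{sec:example}

Take the leading example of \citet{M}. The auditor's preferred report $X$ is uniform on $[1,9]$. Accepting a report $r$ costs her $(r-X)^2$, and rejecting it costs her $1$. The manager receives $r$ if it is accepted. I describe the auditor by the highest report she accepts, $v=X+1$, which is uniform on $[2,10]$. The optimal partition has five cells of length $1.6$. The manager reports the left endpoint of each, and the auditor's loss is $19/75\approx0.253$.

\subsection{Overlapping Intervals}

Consider the messages $[2,3]$ and $[2,3.75]$. A type $v\in[2,2.5]$ sends the first with probability $5/(4v^2)$ and the second otherwise. Types in $(2.5,3]$ send the first, types in $(3,3.75]$ send the second, and higher types reveal themselves. After the first message the manager reports $2$ or $2.5$ with equal probability. After the second he reports $2$ or $3$ with equal probability.

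These reports are best replies. Types below $2.5$ are indifferent between the messages, and types in $(2.5,3]$ prefer the first. So this is an equilibrium, and it is not a partition. Yet every type fares as if a fair coin chose between two partitions: one with the single pool $[2,3.75]$, and one with the pools $(2.5,3]$ and $(3,3.75]$. Theorem \ref{thm:interval} shows that such a representation always exists.

\subsection{Two Intervals}

Return to the optimal partition, whose top cells are $[6.8,8.4]$ and $[8.4,10]$. Remove the types in $[7.7,7.8]\cup[8.5,9]$ from these cells and let them announce this set. The manager reports $7.7$, because $7.7\times0.6>8.5\times0.5$. His replies to what remains of the two cells are unchanged. A few types are now gamed, five times as many receive nearly their ideal report, and the loss falls by $0.015$. Carrying this idea to its limit brings the loss below $0.126$ (Corollary \ref{cor:cubic}).

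\section{A Model of a Gatekeeping Expert}

\subsection{Setup and Payoffs}

The auditor privately observes her type $v$, drawn from a Borel probability measure $F$ on a closed interval $T\subset\R$. I also write $F$ for the distribution function. She sends a message, the manager proposes a report $r\ge0$, and she accepts or rejects it.

For some $w\in(0,\infty)$, she strictly prefers to accept if $0<v-r<w$, and I call such a report \emph{favorable}. She strictly prefers to reject if $v-r\notin[0,w]$, and she is indifferent otherwise. Given an optimal veto, her \emph{gain} over rejection is $g(v-r)$. The function $g:\R\to[0,\infty)$ is continuous and is positive exactly on $(0,w)$. The manager receives $P(r)$ if the report is accepted and zero otherwise, where $P$ is continuous and strictly increasing and $P(0)=0$.

\begin{assumptionR}
There are $\gamma>0$, $\varepsilon>0$, and a finite signed measure $\kappa$ on $(0,\varepsilon)$ such that
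\[
g(s)=\gamma s+\int(s-x)^+\,\kappa(dx)\qquad\text{for }s\in[0,\varepsilon].
\]
\end{assumptionR}

That is, near zero $g$ has a derivative of bounded variation, and $g'(0+)>0$. This holds if the auditor's loss is any convex function of $r-X$ on $\R$ that makes her favorable reports a nonempty bounded interval. It also holds for any twice continuously differentiable loss with a nonzero slope at her upper threshold.

The \emph{baseline payoffs} are Matsuno's. With $\pi>0$ denoting his tolerance parameter $\pi^R$, they are
\[
v=X+\pi,\qquad w=2\pi,\qquad g(s)=[s(2\pi-s)]^+,\qquad P(r)=r .
\]
The auditor's \emph{loss} is then $\pi^2-g(v-r)=\min\{(r-X)^2,\pi^2\}$.

\subsection{Communication}

A \emph{language} is a standard Borel space of messages, together with a set $I_m\subset T$ of types who can send each message $m$. The set $\{(m,v):v\in I_m\}$ is Borel. In an \emph{interval language}, every $I_m$ is an interval. Different messages may have the same $I_m$, so cheap talk is included. Matsuno's vague language $\mathcal M^{\mathrm v}$ consists of the compact subintervals of $T$. I include singletons, an enlargement he also considers.

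\subsection{Equilibrium Concept}

An \emph{equilibrium} is a perfect Bayesian equilibrium in measurable mixed strategies. After message $m$, the manager holds a belief $\mu_m$ concentrated on $I_m$ and draws his report from a lottery $\lambda_m$ over best replies. The beliefs form a regular conditional distribution of $v$ given $m$. The auditor vetoes optimally and breaks ties in any way. For a lottery $\lambda$, write
\[
S_\lambda(v)=\int g(v-r)\,\lambda(dr),
\]
and abbreviate $S_{\lambda_m}$ to $S_m$. Type $v$ sends only messages that maximize $S_m(v)$ subject to $v\in I_m$. The function $S_\lambda$ is continuous, and $S_\lambda(v)=0$ if and only if $\lambda((v-w,v))=0$. Types $v\le0$ gain nothing in any equilibrium.

\section{The Reporting Problem for Arbitrary Beliefs}

The manager's belief need not be a truncation of the prior. The following lemma applies to any belief.

\begin{lemma}\label{lem:anchor}
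Let $\mu$ be a belief with $\mu((0,\infty))>0$, and let $r$ be in the closure of the set of best replies. Then $r>0$, $\mu([r,r+\varepsilon))>0$ for every $\varepsilon>0$, and
\begin{equation}\label{eq:obey}
P(t)\,\mu([t,r+w))\le P(r)\,\mu([r,r+w))\qquad\text{for all }t\in(r,r+w).
\end{equation}
\end{lemma}

Thus every report is \emph{anchored} by types who barely accept it. Without them the manager would ask for more. Inequality \eqref{eq:obey} says how many anchors are needed, and it suggests the right notion of a partition for a general prior.

\begin{definition}
A \emph{partition} is a map $\varphi:(0,\infty)\to[0,\infty)$ such that $v-w\le\varphi(v)\le v$ and $\varphi$ is constant on $(\varphi(v),v]$ for every $v$. Its \emph{cells} are the nonempty sets $C_r=\varphi^{-1}(r)$. It is \emph{admissible} if every cell satisfies the no-gambling constraint
\begin{equation}\label{eq:NG}
P(t)\,F(C_r\cap[t,\infty))\le P(r)\,F(C_r)\qquad\text{for all }t>r .
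\end{equation}
Its \emph{value} is $V(\varphi)=\int_{(0,\infty)}g(v-\varphi(v))\,dF(v)$.
\end{definition}

Here $\varphi(v)$ is the report that type $v$ receives. A partition is nondecreasing, and each cell $C_r$ is an interval with left endpoint $r$. With baseline payoffs and a log-concave prior, \eqref{eq:NG} and the bound $w$ on a cell's length make up Matsuno's acceptance constraint.

\section{Gatekeeping with Interval Language}

\subsection{The Optimal Equilibrium}

\begin{theorem}\label{thm:interval}
Suppose that Assumption R holds, and let $F$ be any prior.
\begin{enumerate}
\item[(i)] For every equilibrium in every interval language, there are admissible partitions $\varphi_u$, $u\in(0,1)$, such that almost every type $v>0$ receives favorable reports with the same distribution as under $\varphi_u$ with $u$ uniform. In particular, her gain is $\int_0^1g(v-\varphi_u(v))\,du$.
\item[(ii)] The value $V$ attains a maximum $V^*$ over admissible partitions. No equilibrium in any interval language gives the auditor more than $V^*$.
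\item[(iii)] If $F$ is atomless, every maximizer is the outcome on $\{v>0\}$ of a pure equilibrium in $\mathcal M^{\mathrm v}$. If $F$ has atoms, the same holds once the cells of the maximizer are added to the language.
\item[(iv)] If $F$ is atomless, then in every equilibrium of an interval language with gain $V^*$, almost every type $v>0$ receives a favorable report with probability one. The probability of acceptance is therefore $F((0,\infty))$, the largest possible.
\end{enumerate}
\end{theorem}

In Matsuno's setting, the theorem shows that his optimal partition problem has a solution and that this solution is best among all equilibria.\footnote{His Proposition 2 approaches the problem through a Bellman equation. I do not rely on it. The equation permits a cell of length zero, so the zero function also solves it.} It also shows that cheap talk, alone or combined with interval statements, cannot improve on that solution.

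\subsection{Nested Lotteries}

The key to part (i) is the next lemma. For a lottery $\lambda$ on $[0,\infty)$, let
\[
z_\lambda(v)=\max\{z\le v:S_\lambda(z)=0\}.
\]
This is the point where the current run of reports below $v$ begins.

\begin{lemma}[Nesting Lemma]\label{lem:nest}
Suppose that Assumption R holds. Let $\lambda,\lambda'$ be lotteries, put $S=S_\lambda$ and $S'=S_{\lambda'}$, and let $v\in\R$. Suppose that
\begin{equation}\label{eq:support}
S\ge S'\ \text{ on }\supp\lambda\cap(-\infty,v),\qquad
S'\ge S\ \text{ on }\supp\lambda'\cap(-\infty,v).
\end{equation}
If $S'(v)\ge S(v)>0$, then $z_\lambda(v)=z_{\lambda'}(v)=:z$, and
\begin{equation}\label{eq:nested}
\lambda([z,t])=\min\{\lambda'([z,t]),\,\lambda([z,v))\}\qquad\text{for all }t\in[z,v).
\end{equation}
\end{lemma}

Condition \eqref{eq:support} says that the anchors of each lottery do not prefer the other. The conclusion is that, on $[z,v)$, the worse lottery is an initial segment of the better one. Once one lottery gets ahead, the other cannot use a report, because its anchors would defect. Assumption R rules out the remaining possibility, that the lotteries trade the lead infinitely often. The next example shows that they otherwise can, and that the auditor then beats every partition.

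\begin{example}[Assumption R cannot be dropped]\label{ex:flat}
Let $P(r)=r$ and $w=4$. Let $g$ be single-peaked, with $g(s)=s^6$ on $[0,1]$, maximum $g(2)=100$, and $g(s)\le2$ for $|s-2|\ge1/4$. The types are $x_{-2}=4$, $x_{-1}=7/2$, and $x_k=1+2^{-k}$ for $k\ge0$. Let $\mu_0$ and $\mu_1$ be the distributions on the even-indexed and odd-indexed types that give $[x_k,\infty)$ probability $1/x_k$ for each $k$ of their parity. The prior is $(\mu_0+\mu_1)/2$.

There are two messages, both available to everyone, and each type announces her parity. The auditor accepts when indifferent. Every $x_k$ of the announced parity is then a best reply. The manager reports $x_k$ with probability $15\cdot4^{-k-1}$ for each $k\ge1$ of that parity. After ``even'' he puts the remaining probability $3/4$ on $x_0$.

For $j\ge0$, the advantage to type $x_j$ of her own message is a positive multiple of
\[
\sum_{i\ge1}(-1/4)^i(1-2^{-i})^6 .
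\]
The first three terms sum to $3439/2^{24}$. The rest alternate and decrease in size, starting with a positive term, so the sum is positive. Types $4$ and $7/2$ gain at least $75$ and $93$ from their own messages, and at most $2$ from the other. This is therefore an equilibrium. These two types have probabilities $1/8$ and $1/7$, so the auditor gains more than $22$.

In an admissible partition, each type receives a report of at least $1$, so the types $x_k$ with $k\ge0$ gain at most $1$. If type $4$ gains more than $2$, then $\varphi(4)\in(7/4,9/4)$. Type $7/2$ then receives the same report and gains at most $2$. Hence $V^*\le100/7+2<17$.
\end{example}

\section{Gatekeeping with Richer Language}\label{sec:rich}

This section uses the baseline payoffs.

\subsection{Two Intervals Beat One}

Let $V_2$ be the supremum of the auditor's equilibrium gain when messages are unions of at most two compact intervals. No type can gain more than $\pi^2$.

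\begin{proposition}\label{prop:two}
\begin{enumerate}
\item[(i)] Suppose that $F$ has a log-concave density whose support has length greater than $2\pi$, and that $F((0,\infty))>0$. Then $V_2>V^*$.
\item[(ii)] Fix any density for $X$. As $\pi\to0$,
\[
\limsup\frac{V^*}{\pi^2}\le\frac34\Pr(X>0),\qquad\qquad \frac{V_2}{\pi^2}\to\Pr(X>0).
\]
\end{enumerate}
\end{proposition}

The conditions in (i) are Matsuno's standing assumptions, apart from the exclusion of the trivial case in which no type can gain. An interval must contain all the types between its anchors and the types it serves best. A message with a gap can leave those types out and use only as many anchors as \eqref{eq:obey} requires.

\subsection{The Optimum across All Languages}

Suppose that $F$ is concentrated on $[a,\infty)$, where $a=\Xl+\pi>0$. Put
\[
r_0=\max\{a,\ \pi+a/2\},\qquad
b_0=\begin{cases}a\,e^{\pi/a}&\text{if }a\ge2\pi,\\ \sqrt e\,r_0&\text{if }a<2\pi.\end{cases}
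\]
Define functions $p$, $b$, and $\beta$ on $[a,\infty)$ by
\begin{align}
p(v)&=\pi^2+2\int_a^v\bigl(t-\pi-\beta(t)\bigr)\,dt,\label{eq:p}\\
b(r)&=r\exp\Bigl(\frac{p(r)+2\pi r-\pi^2}{2r^2}\Bigr)\ \text{ for }r\ge r_0,\qquad b=b_0\ \text{ on }[a,r_0],\label{eq:b}\\
\beta&=a\ \text{ on }[a,b_0],\qquad\beta=b^{-1}\ \text{ on }(b_0,\infty).\label{eq:beta}
\end{align}
This is a forward recursion. On $[a,b_0]$ it gives $p(v)=(v-a-\pi)^2$. That determines $b$ on $[a,b_0]$, hence $\beta$ and $p$ up to $b(b_0)$, and so on. The appendix shows that the recursion continues forever and that $r<b(r)\le r+\sqrt e\,\pi$. The three functions depend on the prior only through $a$.

The \emph{Pareto pool} on $[r,b]$ is the distribution with density $r/t^2$ on $[r,b)$ and an atom of size $r/b$ at $b$. If $b\le r+2\pi$, it makes the manager indifferent among all reports in $[r,b]$.

\begin{theorem}\label{thm:rich}
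Suppose that $F$ is concentrated on $[a,\infty)$ with $a>0$.
\begin{enumerate}
\item[(i)] The auditor's expected loss is at least $\E[p(v)]$ in every equilibrium of every language. The same bound holds if she can commit to a signal.
\item[(ii)] Suppose that $F$ has a density $f$ satisfying the local no-gambling condition
\begin{equation}\label{eq:LNG}
v\,f(v)\ge F(b(v))-F(v)\qquad\text{for almost all }v\ge a .
\end{equation}
Then the least loss under commitment equals $\E[p(v)]$. It is attained by a signal that induces the report $a$ with one pool contained in $[a,b_0]$, and induces every other report $r$ with the Pareto pool on $[r,b(r)]$. Without commitment, pure equilibria whose messages are finite unions of intervals come arbitrarily close to $\E[p(v)]$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:LNG} says that a manager who learns only that the type lies in $[v,b(v)]$ does not gain by raising his report slightly above $v$. It holds if $vf(v)\ge F(v+2\pi)-F(v)$ for all $v\ge a$, which is the case in which Matsuno's no-gambling constraint is nowhere relevant. For a log-concave density it is enough to check that inequality at $v=a$. Condition \eqref{eq:LNG} also holds for every nonincreasing density with $\Xl\ge0.41\pi$, since then $b(v)\le2v$. In all these cases the shape of the prior affects how often each Pareto pool is used, but not the pools themselves.

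Replacing the optimal cap $b(r)$ with $r+\pi$ gives a bound in closed form.

\begin{corollary}\label{cor:cubic}
Suppose that $\Xl>0$ and that $v$ has a density satisfying $vf(v)\ge F(v+\pi)-F(v)$ for almost all $v\ge a$. When messages are finite unions of compact intervals, the infimum of the equilibrium loss is at most
\[
\frac{\pi^3}{3}\Bigl(\sup f+\E\Bigl[\frac1{\max\{X,a\}}\Bigr]\Bigr).
\]
\end{corollary}

Under a uniform prior, the average loss on a cell of length $\Delta$ is $\pi^2-\pi\Delta+\Delta^2/3\ge\pi^2/4$. By Theorem \ref{thm:interval}, no equilibrium with interval messages does better. Richer language therefore changes the order of the loss from $\pi^2$ to $\pi^3$. In the example of Section \ref{sec:example}, Theorem \ref{thm:rich}(ii) applies, and the corollary gives
\[
\E[p(v)]\le\frac{3/2+\ln(9/2)}{24}<0.126<\frac12\cdot\frac{19}{75}.
\]

\section{Concluding Remarks}

If the gatekeeper speaks in ranges, partitions describe the best she can do, whatever the prior and however the players randomize. This conclusion depends on the language much more than on functional forms. A single gap in a message already lets her do better.

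Two matters are left open. Theorem \ref{thm:rich} is only a lower bound when \eqref{eq:LNG} fails, and it does not cover priors such as the normal, whose support reaches zero. Anchors are scarce in those cases, and I do not know the optimal pools. I also have not determined how fast the loss approaches its infimum as the number of intervals in a message grows.

\begin{thebibliography}{99}
\bibitem[Ali, Kleiner, and Zhang(2024)]{AKZ}
Ali, S. N., A. Kleiner, and K. Zhang (2024): ``From Design to Disclosure,'' arXiv:2411.03608.
\bibitem[Ali, Lewis, and Vasserman(2023)]{ALV}
Ali, S. N., G. Lewis, and S. Vasserman (2023): ``Voluntary Disclosure and Personalized Pricing,'' \emph{Review of Economic Studies}, 90, 538--571.
\bibitem[Augias, Ghersengorin, and Barreto(2024)]{AGB}
Augias, V., A. Ghersengorin, and D. M. A. Barreto (2024): ``Redistribution Through Market Segmentation,'' arXiv:2406.14174.
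\bibitem[Bagnoli and Bergstrom(2005)]{BB}
Bagnoli, M., and T. Bergstrom (2005): ``Log-Concave Probability and Its Applications,'' \emph{Economic Theory}, 26, 445--469.
\bibitem[Bergemann, Brooks, and Morris(2015)]{BBM}
Bergemann, D., B. Brooks, and S. Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.
\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.
\bibitem[Glode, Opp, and Zhang(2018)]{GOZ}
Glode, V., C. C. Opp, and X. Zhang (2018): ``Voluntary Disclosure in Bilateral Transactions,'' \emph{Journal of Economic Theory}, 175, 652--688.
\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.
\bibitem[Matsuno(2025)]{M}
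Matsuno, S. (2025): ``The Gatekeeping Expert's Dilemma,'' arXiv:2511.00031, version of November 2026.
\bibitem[Whitmeyer and Zhang(2026)]{WZ}
Whitmeyer, M., and K. Zhang (2026): ``Mediated Disclosure,'' arXiv:2610.36490.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection*{Proof of Lemma \ref{lem:anchor}}

Let $\Pi$ be the manager's best payoff. A report $t$ yields between $P(t)\mu((t,t+w))$ and $P(t)\mu([t,t+w])$. Hence $\Pi>0$. Considering reports that increase to $t$ gives $\Pi\ge P(t)\mu([t,t+w))$ for every $t>0$.

The function $t\mapsto P(t)\mu([t,t+w])$ is upper semicontinuous and is at least $\Pi$ at every best reply, so it is at least $\Pi$ at $r$. Thus $r>0$, $\mu([r,r+w])>0$, and
\[
P(t)\,\mu([t,r+w])\le\Pi\le P(r)\,\mu([r,r+w])\qquad\text{for }t\in(r,r+w).
\]
Since $P(t)>P(r)$, this implies $\mu([r,t))>0$. For the same reason, deleting an atom at $r+w$ from both sides preserves the inequality, which gives \eqref{eq:obey}.\qed

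\subsection*{Proof of Lemma \ref{lem:nest}}

Let $z$ be the largest zero of $S+S'$ in $(-\infty,v]$. Then $z<v$, and neither lottery has mass in $(z-w,z)$. Restricting both measures to $[z,v)$ therefore leaves $S$ and $S'$ unchanged on $[z,v]$. Make this restriction, and put $\nu=\lambda'-\lambda$ and $D=S'-S$. By \eqref{eq:support},
\begin{equation}\label{eq:sign}
\lambda(\{D>0\})=0\qquad\text{and}\qquad\lambda'(\{D<0\})=0 .
\end{equation}
If $\nu=0$, then $S=S'>0$ on $(z,v]$ and the proof is complete. Otherwise let $t_0=\min\supp\nu\in[z,v)$. Then $D=0$ on $(-\infty,t_0]$.

\step{Step 1. $D$ has a strict sign just to the right of $t_0$.}
Shrink $\varepsilon$ in Assumption R so that $|\kappa|((0,\varepsilon))\le\gamma/2$ and $t_0+\varepsilon<v$. Let $H(x)=\int(x-r)^+\nu(dr)$, so that $H''=\nu$ as distributions. For $x\le t_0+\varepsilon$,
\[
D(x)=\gamma H(x)+\int_{(0,\varepsilon)}H(x-s)\,\kappa(ds).
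\]
Suppose that $D(t)=0$ for some $t\in(t_0,t_0+\varepsilon]$. Let $M=\max_{[t_0,t]}|H|$. This is positive because $t_0\in\supp\nu$. The display gives
\begin{equation}\label{eq:close}
|D-\gamma H|\le\gamma M/2\qquad\text{on }[t_0,t].
\end{equation}
Say that $H(x^*)=M$ with $x^*\in[t_0,t]$; the case $H(x^*)=-M$ is symmetric. Then $D(x^*)>0$. Let $(s_1,s_2)\subset(t_0,t)$ be the component of $\{D>0\}$ containing $x^*$. By \eqref{eq:sign}, $\nu\ge0$ on this interval, so $H$ is convex there. As $D(s_1)=D(s_2)=0$, \eqref{eq:close} yields
\[
M=H(x^*)\le\max\{H(s_1),H(s_2)\}\le M/2,
\]
a contradiction. So $D$ has no zero in $(t_0,t_0+\varepsilon]$.

\step{Step 2. The sign persists up to $v$.}
Name the two measures $\lambda_+$ and $\lambda_-$ so that $D_+=S_{\lambda_+}-S_{\lambda_-}$ is positive on $(t_0,t_0+\varepsilon]$. Let $t_1$ be the first zero of $D$ in $(t_0,v]$, or $t_1=v$ if there is none. By \eqref{eq:sign}, $\lambda_-((t_0,t_1))=0$. On $(-\infty,t_1)$, the measure $\lambda_+-\lambda_-$ therefore equals
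\[
\eta=c\,\delta_{t_0}+\lambda_+|_{(t_0,t_1)}
\]
for some real $c$. Since $D_+(x)/(x-t_0)\to\gamma c$ as $x\downarrow t_0$, we have $c\ge0$. So $\eta$ is nonnegative, and $t_0\in\supp\eta$.

If $D(t_1)=0$, then $\eta((t_1-w,t_1))=0$, which forces $t_1-w\ge t_0$. Neither measure then has mass in $(t_1-w,t_1)$. Hence $S+S'$ vanishes at $t_1\in(z,v]$, contrary to the choice of $z$. It follows that $t_1=v$ and $D_+>0$ on $(t_0,v]$.

\step{Step 3. Conclusion.}
Since $S'(v)\ge S(v)$, we must have $\lambda_+=\lambda'$. Thus $\lambda=\lambda'$ on $[z,t_0)$, $\lambda(\{t_0\})\le\lambda'(\{t_0\})$, and $\lambda((t_0,v))=0$. This is \eqref{eq:nested}.

It remains to identify $z$. Both $S$ and $S'$ vanish at $z$. On $(z,t_0]$ they are equal, hence positive. Since $S(v)>0$, the measure $\lambda$ has mass in $(v-w,t_0]$, so $S'\ge S>0$ on $(t_0,v]$. Therefore $z=z_\lambda(v)=z_{\lambda'}(v)$.\qed

\subsection*{Proof of Theorem \ref{thm:interval}}

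The following lemma is used in all remaining constructions of equilibria. Its off-path beliefs are the ``wishful'' beliefs of \citet{M}.

\begin{lemma}\label{lem:wish}
Let $D_1,D_2,\dots$ be Borel subsets of $T$ with positive probability. Suppose that almost no type lies in two of them and that no type lies in infinitely many. Let the auditor accept when indifferent, and let $r_i$ be a best reply to $F(\cdot\mid D_i)$. Consider a language of subsets of $T$ that contains each $D_i$ and each singleton, and whose other messages are compact. It has a pure equilibrium in which almost every type in $D_i$ receives $r_i$ and all types outside $\bigcup_iD_i$ reveal themselves.
\end{lemma}

\begin{proof}
Each type in $\bigcup_iD_i$ sends the best $D_i$ that contains her. The posterior after $D_i$ is then $F(\cdot\mid D_i)$. After any other message $I$, the manager believes that $v=\max I$ and reports $\max\{\max I,0\}$. This is a best reply, it agrees with Bayes' rule at singletons, and it gives zero gain to every type in $I$. So no type wants to deviate.
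\end{proof}

\subsubsection*{Part (i)}

Fix an equilibrium. Let $T_m$ be the set of types for whom $m$ is available and optimal. Call $m$ \emph{good} if $\mu_m$ is concentrated on $T_m$ and $\mu_m((0,\infty))>0$. Call $(m,v)$ a \emph{good pair} if $m$ is good, $v>0$, and $v\in T_m$. Almost surely on $\{v>0\}$, the realized pair is good. By Lemma \ref{lem:anchor}, if $m$ is good and $r\in\supp\lambda_m$, then $T_m$ meets $[r,r+\varepsilon)$ for every $\varepsilon>0$. In particular, $\inf I_m\le r$.

\step{Step 1. If $m,m'$ are good and $v\in I_m\cap I_{m'}$, then $\lambda_m,\lambda_{m'}$ satisfy \eqref{eq:support}.}
Take $r\in\supp\lambda_m$ with $r<v$. If $S_{m'}(r)=0$, there is nothing to prove. Otherwise $\supp\lambda_{m'}$ has a point below $r$, so $\inf I_{m'}<r$. Because $I_{m'}$ is an interval, it contains $[r,v]$. Types of $T_m\cap[r,v]$ arbitrarily close to $r$ can therefore send $m'$, and they weakly prefer $m$. By continuity, $S_m(r)\ge S_{m'}(r)$. The other inequality is symmetric.

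\step{Step 2. Slicing the lotteries.}
Write $z_m=z_{\lambda_m}$. For $u\in(0,1)$, define
\[
\rho_u(m,v)=\inf\{t:\lambda_m([z_m(v),t])>u\},\qquad\inf\emptyset=\infty .
\]
This is jointly measurable in $(u,m,v)$. For uniform $u$, the finite values of $\rho_u(m,v)$ are distributed as the restriction of $\lambda_m$ to $[z_m(v),\infty)$. Moreover, $\lambda_m$ has no mass in $(v-w,z_m(v))$. Hence $\rho_u(m,v)$ and $\lambda_m$ give the same distribution of reports favorable to $v$.

Now fix $u$. I record two facts.
\begin{enumerate}
\item[(A)] If $\rho_u(m,v)=r$ for some $v\in[r,r+w)$, then $r\in\supp\lambda_m$ and $\rho_u(m,\cdot)=r$ on all of $[r,r+w)$.
\item[(B)] Let $(m,v)$ be a good pair with $\rho_u(m,v)=r\in(v-w,v)$. Then $\rho_u(m',v')=r$ for every good pair $(m',v')$ with $r<v'\le v$.
\end{enumerate}
For (A), a finite quantile lies in the support. So $S_m>0$ on $(r,r+w)$, and $z_m$ is constant on $[r,r+w)$.

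For (B), we have $v'\in I_m$ because $\inf I_m\le r<v'\le v$. Since $m'$ is optimal for $v'$, it follows that $S_{m'}(v')\ge S_m(v')>0$. By Step 1, Lemma \ref{lem:nest} applies at $v'$. Let $z=z_m(v')=z_{m'}(v')$. By (A), $\rho_u(m,v')=r<v'$, so $\lambda_m([z,v'))>u$. By \eqref{eq:nested}, for $t\in[z,v')$ we have $\lambda_m([z,t])>u$ if and only if $\lambda_{m'}([z,t])>u$. Hence $\rho_u(m',v')=r$.

\step{Step 3. Each slice is a partition.}
Let $B_r$ be the union of the intervals $(r,v]$ over all good pairs $(m,v)$ with $\rho_u(m,v)=r\in(v-w,v)$. These sets are pairwise disjoint. Indeed, suppose that $(r,v]$ and $(r',v']$ intersect, with $v'\le v$. Then $r<v'\le v$, and (B) gives $r'=r$.

Define $\varphi_u=r$ on $B_r$, and $\varphi_u(v)=v$ elsewhere. This is a partition. By (B), every good pair satisfies
\begin{equation}\label{eq:match}
v\in B_r\iff\rho_u(m,v)=r\in(v-w,v).
\end{equation}
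So $\varphi_u(v)$ is favorable if and only if $\rho_u(m,v)$ is, and in that case the two are equal. With Step 2, this gives the asserted equality of distributions.

\step{Step 4. Each slice is admissible.}
Constraint \eqref{eq:NG} is trivial unless $B_r\ne\emptyset$ and $t\in(r,r+w)$. Fix such $r$ and $t$. Let $\mathcal M_r$ be the set of good messages with $\rho_u(m,r+w/2)=r$. For $m\in\mathcal M_r$, fact (A) gives $r\in\supp\lambda_m$, so \eqref{eq:obey} holds for $\mu_m$. Integrating over $m\in\mathcal M_r$,
\[
P(t)\Pr\bigl(m\in\mathcal M_r,\ t\le v<r+w\bigr)\le P(r)\Pr\bigl(m\in\mathcal M_r,\ r\le v<r+w\bigr).
\]
By (A) and \eqref{eq:match}, a good pair with $v>r$ has $v\in C_r$ if and only if $m\in\mathcal M_r$ and $v<r+w$. A good pair with $v=r$ and $m\in\mathcal M_r$ has $\rho_u(m,v)=v$, so $\varphi_u(v)=v$ and again $v\in C_r$. The probability on the left is therefore $F(C_r\cap[t,\infty))$, and the one on the right is at most $F(C_r)$. This proves \eqref{eq:NG}.

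\subsubsection*{Part (ii)}

The identity map is admissible. Take admissible partitions $\varphi_n$ whose values tend to the supremum. They are nondecreasing and locally uniformly bounded. By Helly's selection theorem, a subsequence converges at every point to some $\varphi$, and $V(\varphi_n)\to V(\varphi)$ by dominated convergence.

If $\varphi(v)<v'\le v$, then $\varphi_n(v)<v'$ for large $n$. So $\varphi_n(v')=\varphi_n(v)$, and in the limit $\varphi(v')=\varphi(v)$. Thus $\varphi$ is a partition.

Let $v\in C_r$ and $r<t\le v$, and let $C^n$ be the cell of $v$ under $\varphi_n$. For large $n$ we have $[t,v]\subset C^n$, so
\[
P(t)F([t,v])\le P(\varphi_n(v))F(C^n).
\]
A point that lies in infinitely many $C^n$ lies in $C_r$. Hence $\limsup F(C^n)\le F(C_r)$, and $P(t)F([t,v])\le P(r)F(C_r)$. Taking the supremum over $v\in C_r$ gives \eqref{eq:NG}. So $\varphi$ is a maximizer.

By part (i) and Fubini's theorem, the gain in any equilibrium is $\int_0^1V(\varphi_u)\,du\le V^*$.

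\subsubsection*{Part (iii)}

Apply Lemma \ref{lem:wish} to the cells of positive probability, intersected with $T$. If $F$ is atomless, use their closures. The report $r$ is accepted throughout $C_r$, so lower reports are worse for the manager. Higher reports are no better by \eqref{eq:NG}. Almost every other positive type lies in a singleton cell, where $\varphi$ prescribes full revelation.

\subsubsection*{Part (iv)}

If the gain is $V^*$, then almost every $\varphi_u$ is a maximizer. A partition has only countably many types with $v-\varphi(v)=w$. By part (i), it therefore suffices to show that every maximizer $\varphi$ has $F(N)=0$, where $N=\{v>0:\varphi(v)=v\}$. Suppose instead that $F(N)>0$.

Let $Q$ be the quantile function of $F$. By Lebesgue's theorem, the monotone function $q\mapsto P(Q(q)^+)$ has a finite derivative almost everywhere. Let $q$ be such a point with $s=Q(q)>0$. There is $c<\infty$ such that $P(Q(q'))-P(s)\le c(q'-q)$ for $q'$ slightly above $q$. For $x$ slightly above $s$, let $q'\downarrow F(x)$. Since $Q(q')>x$ and $F(s)=q$, we obtain
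\begin{equation}\label{eq:Dini}
P(x)-P(s)\le c\,F([s,x]).
\end{equation}
So $F$-almost every $s>0$ satisfies \eqref{eq:Dini} for some $c$ and all $x$ slightly above $s$. Because $F$ is atomless, almost every $s\in N$ also satisfies $F(N\cap(s,s+\delta))>0$ for all $\delta>0$. Choose $s\in N$ with both properties.

Next choose $t\in N$ above $s$, so close that \eqref{eq:Dini} holds on $[s,t]$, that $cF([s,t])\le P(s)$, and that $g$ is strictly increasing on $[0,t-s]$. The last is possible by Assumption R. Since $\varphi$ is nondecreasing and fixes $s$ and $t$, the interval $[s,t)$ is a union of cells. Merge them into one cell with report $s$. For $x\in(s,t)$,
\[
P(x)F([x,t))\le P(s)F([x,t))+c\,F([s,x])\,F([s,t])\le P(s)F([s,t)),
\]
so the new partition is admissible. Every type in $[s,t)$ gains weakly, and those in $N\cap(s,t)$ gain strictly. This contradicts optimality.

Finally, types $v<0$ reject every report, so no equilibrium has an acceptance probability above $F((0,\infty))$.\qed

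\subsection*{Proof of Proposition \ref{prop:two}}

Payoffs are the baseline ones from here on. A \emph{plan} is a measure on pairs $(v,r)$ such that the marginal of $v$ is at most $F$, $0<r\le v\le r+7\pi/4$, and
\[
\Pr(v\ge t\mid r)\le r/t\qquad\text{for all }t>r .
\]
Its gain is the integral of $g(v-r)$. If the auditor commits to a plan and reveals the unused types, the manager is willing to report $r$.

\begin{lemma}\label{lem:pure}
Let $F$ be atomless. The gain of any plan is a limit of gains of pure equilibria whose messages are finite unions of compact intervals. If $v\in\{r,r+\pi\}$ throughout the plan, two intervals suffice.
\end{lemma}

\begin{proof}
Let $\delta=\pi/n$ and $\eta=n^{-1/2}$, with $n$ large. Let group $i$ consist of the pairs with $r\in[i\delta,(i+1)\delta)$. Each grid interval $[j\delta,(j+1)\delta)$ contains types from finitely many groups. Cut from it consecutive subintervals, one for each group, whose probabilities equal the masses that the groups place on that grid interval. Let $A_i$ be the union of the subintervals of group $i$, and put $x=i\delta$. Then $A_i\subset[x,x+2\pi]$. In the two-point case, $A_i$ meets only two grid intervals.

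Consider a group of positive mass. For $t\ge x+2\delta$, the share of $A_i$ lying above $t$ is at most the share of group $i$ with $v\ge t-\delta$. That share is at most $(x+\delta)/(t-\delta)$. Hence, for all $t\ge0$,
\[
t\,F([t,\infty)\mid A_i)\le x+2\delta .
\]
Delete the top fraction $\eta$ of $A_i$, and let $D_i$ be the closure of the rest. The report $x$ is accepted throughout $D_i$. So a best reply $t$ to $D_i$ satisfies $t\ge x$ and
\[
(1-\eta)x\le t\bigl(F([t,\infty)\mid A_i)-\eta\bigr)\le x+2\delta-\eta t .
\]
Thus $t\in[x,x+2\delta/\eta]$. Lemma \ref{lem:wish} gives an equilibrium with the messages $D_i$. Since $g$ is bounded and Lipschitz, its gain differs from that of the plan by $O(\delta/\eta+\eta)$, which tends to zero.
\end{proof}

\subsubsection*{Part (i)}

Take an optimal partition. By the proof of Theorem \ref{thm:interval}(iv), almost every positive type is interior to a cell of positive probability. By \eqref{eq:NG}, each such cell has a positive left endpoint in the support. Each has length at most $2\pi$, so there are at least two. Choose one, with endpoints $r<d$, such that $d$ is below the top of the support. Put $x=(r+d)/2$.

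There are points $y$ arbitrarily close to $d$ from above that are interior to cells of positive probability. They satisfy $\varphi(y)\in[d,y)$. As $y\downarrow d$ along such points,
\[
\frac xy\bigl[g(y-x)-g(y-\varphi(y))\bigr]-\Bigl(1-\frac xy\Bigr)g(x-r)\ \longrightarrow\ \frac rd\,g(d-x)>0 .
\]
We can therefore fix $y<x+2\pi$ and $\theta\in(0,x/y)$ such that
\[
G:=\theta\bigl[g(y-x)-g(y-\varphi(y))\bigr]-(1-\theta)\,g(x-r)>0 .
\]
For small $\varepsilon>0$, remove from their cells intervals $[x,x']$ and $[y,y']$ with probabilities $(1-\theta)\varepsilon$ and $\theta\varepsilon$. Make their union a message. The report $x$ earns $x\varepsilon$, and any report above $x'$ earns at most $y'\theta\varepsilon<x\varepsilon$. So the best reply lies in $[x,x']$.

The reply to the remainder of the cell $[r,d]$ is still $r$. To see this, recall that $t\mapsto F([t,d])$ is log-concave when the density is \citep{BB}. Hence $tF([t,d])$ is strictly log-concave on $[r,d)$. It is maximized at $r$, so on $[x,d]$ it is bounded away from its maximum. Reports above $x$ therefore remain inferior for small $\varepsilon$. For $t\in[r,x]$, the removal lowers the payoff from $t$ by $t(1-\theta)\varepsilon$, which is smallest at $t=r$. The same argument applies to the cell of $y$.

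Every message is now a union of at most two intervals. Lemma \ref{lem:wish} gives an equilibrium with gain $V^*+\varepsilon G+o(\varepsilon)$.

\subsubsection*{Part (ii)}

Let $f_X$ be the density of $X$. The density $f=f_X(\cdot-\pi)$ of $v$ tends to $f_X$ in $L^1$, and so does $f(\cdot-\pi)$.

Let $\tilde f\ge0$ be continuous, with compact support in $(0,\infty)$ and with $L^1$ distance less than $\varepsilon$ from $f_X1_{(0,\infty)}$. On a cell of length $\Delta\le2\pi$, the Lebesgue average of the gain is $\pi\Delta-\Delta^2/3\le3\pi^2/4$. By the uniform continuity of $\tilde f$, every partition satisfies
\[
\frac{V(\varphi)}{\pi^2}\le\frac34\int\tilde f+\varepsilon+o(1),
\]
where $o(1)$ is uniform in $\varphi$. Letting $\varepsilon\to0$ gives the first claim.

For the second, let $k(t)=(1-\varepsilon)\min\{f(t),f(t-\pi)\}$ for $t\ge\pi+\pi/\varepsilon$. Assign the report $r=t-\pi$ to a density $k(t)$ of type $t$ and a density $(\pi/r)k(t)\le\varepsilon f(r)$ of type $r$. The marginal is at most $f$, and $\Pr(v=t\mid r)=r/t$, so this is a plan. Its gain is $\pi^2\int k$, and $\int k\to(1-\varepsilon)\Pr(X>0)$. Lemma \ref{lem:pure} gives $\liminf V_2/\pi^2\ge\Pr(X>0)$. Conversely, $V_2\le\pi^2\Pr(X>-\pi)$.\qed

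\subsection*{Proof of Theorem \ref{thm:rich}}

\subsubsection*{The Recursion}

Put $\psi(v)=((v-\pi)^2-p(v))/2$. Then $\psi(a)=a^2/2-a\pi$, $\psi'=\beta$, and for $r\ge r_0$,
\[
y(r):=\ln\frac{b(r)}r=\frac12-\frac{\psi(r)}{r^2}.
\]
With $\beta=a$ on $[a,b_0]$ we get $\psi(r_0)=a(r_0-\pi-a/2)\ge0$, and the formula in \eqref{eq:b} gives $b(r_0)=b_0$.

Suppose that $\beta$ has been defined on $[a,c]$ for some $c\ge b_0$, that it is nondecreasing, and that $a\le\beta(v)<v$ for $v>a$. On $[r_0,c]$ we then have $0\le\psi(r)\le r^2/2-a\pi$. Hence $a\pi/r^2\le y(r)\le1/2$, and
\[
r\,(\ln b)'(r)=2-\frac{\beta(r)}r-2y(r)>0\qquad\text{for almost all }r\in[r_0,c].
\]
So $b$ is Lipschitz and strictly increasing on $[r_0,c]$, with $b(r)\ge r+a\pi/r$. Its inverse extends $\beta$ to $[a,b(c)]$ with the same properties. The iterates of $c\mapsto b(c)$ tend to infinity. Thus \eqref{eq:p}--\eqref{eq:beta} define the three functions on $[a,\infty)$, and $r<b(r)\le\sqrt e\,r$ for $r\ge r_0$.

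\subsubsection*{Part (i)}

For $r\ge a$, let $h_r(v)=(v-\pi-r)^2-p(v)$. Its derivative is $2(\beta(v)-r)$. So $h_r$ is nonincreasing on $[r,b(r)]$ and nondecreasing afterwards. Define
\[
J(r)=\int_r^\infty h_r\bigl(\min\{t,b(r)\}\bigr)\,\frac{dt}{t^2}.
\]
Then $rJ(r)$ is the mean of $h_r$ under the Pareto pool on $[r,b(r)]$. The mean of $v$ under that pool is $r+r\ln(b(r)/r)$. I claim that
\begin{equation}\label{eq:J}
J\ge0\ \text{ on }[a,\infty),\qquad J=0\ \text{ on }[r_0,\infty).
\end{equation}

For $v\in[a,b_0]$ we have $h_r(v)=(r-a)(r+a+2\pi-2v)$. If $r_0=a$, this gives $J(r_0)=0$. If $r_0>a$, then $a+2\pi=2r_0$ and $b_0=\sqrt e\,r_0$. So for $r\in[a,r_0]$,
\[
rJ(r)=2(r-a)\Bigl(r_0-r-r\ln\frac{r_0}r\Bigr)\ge0,
\]
with equality at $r_0$. On $[r_0,\infty)$ the function $J$ is locally Lipschitz. The term in its derivative that involves $b'$ vanishes, because $\beta(b(r))=r$. Hence, almost everywhere,
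\begin{align*}
J'(r)&=-\frac{h_r(r)}{r^2}+\int_r^\infty2\bigl(r+\pi-\min\{t,b(r)\}\bigr)\frac{dt}{t^2}\\
&=\frac{p(r)-\pi^2+2\pi r}{r^2}-2\ln\frac{b(r)}r=0
\end{align*}
by \eqref{eq:b}. This proves \eqref{eq:J}.

Since $\pi^2-p(r)=h_r(r)\ge rJ(r)$, we have $p\le\pi^2$. For $r\ge r_0$, it follows from \eqref{eq:b} that $y(r)\le\pi/r$, so $b(r)-r\le r\,y(r)e^{y(r)}\le\sqrt e\,\pi$. If $r_0>a$, then also $b_0-a=\sqrt e\,(\pi+a/2)-a\le\sqrt e\,\pi$. Thus $b(r)\le r+\sqrt e\,\pi<r+7\pi/4$ for all $r\ge a$.

Now take any belief $\mu$ on $[a,\infty)$ and any best reply $r$. By Lemma \ref{lem:anchor}, $r\ge a$. Types outside $[r,r+2\pi)$ have loss $\pi^2\ge p(v)$. For types inside, the loss minus $p(v)$ is
\[
h_r(v)\ge h_r(\min\{v,b(r)\}),
\]
and the right side is nonincreasing in $v\ge r$. By \eqref{eq:obey}, conditional on $[r,r+2\pi)$, the probability of $v\ge t$ is at most $r/t$. So $v$ is stochastically dominated by the distribution with density $r/t^2$ on $[r,\infty)$. The conditional mean of $h_r$ is therefore at least $rJ(r)\ge0$. Hence the expected loss under $\mu$ is at least $\int p\,d\mu$. Averaging over messages and reports proves part (i). The auditor's incentives at the message stage were not used.

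\subsubsection*{Part (ii)}

I state the construction for a general cap, so that it also yields Corollary \ref{cor:cubic}.

\begin{lemma}\label{lem:build}
Let $r_0\ge a>0$. Let $b$ be any continuous function on $[a,\infty)$ that equals a constant $b_0$ on $[a,r_0]$ and is strictly increasing on $[r_0,\infty)$. Suppose that $r<b(r)\le r+7\pi/4$ for all $r$, and that $b(r)\le cr$ on $[r_0,\infty)$ for some $c<2$. Let $F$ have a density on $[a,\infty)$ that satisfies \eqref{eq:LNG}. Then there is a plan with marginal $F$ in which the report $a$ goes to a pool contained in $[a,b_0]$, and every other report $r$ exceeds $r_0$ and goes to the Pareto pool on $[r,b(r)]$.
\end{lemma}

\begin{proof}
Let $\beta=b^{-1}$ on $(b_0,\infty)$. For $k\in L^1([a,\infty))$, define
\[
(Kk)(v)=\frac1{v^2}\int_{b_0}^\infty t\,k(t)\,1\{\beta(t)\le v<t\}\,dt .
\]
By Fubini's theorem,
\[
\|Kk\|_1\le\int_{b_0}^\infty|k(t)|\Bigl(\frac t{\beta(t)}-1\Bigr)dt\le(c-1)\|k\|_1 .
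\]
So $k\mapsto(f-Kk)^+$ is a contraction of $L^1$. Let $k$ be its fixed point. Then $0\le k\le f$.

Give the report $a$ to the density $k$ on $[a,b_0]$. For each $t>b_0$, with weight $k(t)\,dt$, give the report $\beta(t)$ to the measure that has a unit atom at $t$ and density $t/v^2$ on $[\beta(t),t)$. This measure is a multiple of the Pareto pool on $[\beta(t),t]$, and it gives $[v,t]$ mass $t/v$ for $v\in[\beta(t),t]$. The total density of types used is $k+Kk=f+\xi$, where $\xi=(Kk-f)^+$. I must show that $\xi=0$ and that the first pool satisfies the tail bound required of a plan.

Let $R(v)=\int_v^\infty\xi$. Let $A(v)=\int_v^{b_0}k$ for $v\le b_0$, and $A(v)=0$ otherwise. The pools with reports at most $v$ place total mass $A(v)+v(Kk)(v)$ on $[v,\infty)$. All of this mass lies in $[v,b(v)]$. By \eqref{eq:LNG}, for almost every $v$,
\begin{equation}\label{eq:key}
A(v)+v\,(Kk)(v)\le\int_v^{b(v)}(f+\xi)\le vf(v)+R(v).
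\end{equation}
Hence $v\xi(v)\le R(v)$, which says that $vR(v)$ is nondecreasing. On the other hand, for large $v$,
\[
R(v)\le\int_v^\infty Kk\le\int_v^\infty k(t)\Bigl(\frac t{\beta(t)}-1\Bigr)dt\le\frac{2\pi}{v-2\pi}\,\bigl(1-F(v)\bigr).
\]
So $vR(v)\to0$. It follows that $R=0$, and the marginal is $F$.

Now \eqref{eq:key} reads $A(v)\le v\,k(v)$. Thus $vA(v)$ is nonincreasing on $[a,b_0]$, and $A(t)\le(a/t)A(a)$, as required.
\end{proof}

The cap defined by \eqref{eq:b} satisfies the hypotheses of Lemma \ref{lem:build} with $c=\sqrt e$. In the resulting plan, each type in the first pool has loss $(v-\pi-a)^2=p(v)$. In the Pareto pool with report $r>r_0$, the mean of the loss minus $p(v)$ is $rJ(r)=0$. This difference is bounded below, so we may integrate over pools. The expected loss is therefore $\E[p(v)]$, which is optimal by part (i). Lemma \ref{lem:pure} supplies the approximating equilibria.\qed

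\subsection*{Proof of Corollary \ref{cor:cubic}}

Apply Lemma \ref{lem:build} with $r_0=a$, $b(r)=r+\pi$, and $c=1+\pi/a$. Here $c<2$ because $\Xl>0$. The first pool contributes at most
\[
\int_a^{a+\pi}f(v)\,(v-a-\pi)^2\,dv\le\frac{\pi^3}3\sup f
\]
to the loss. In the Pareto pool with report $r$, the atom has zero loss, so the mean loss is
\[
\int_r^{r+\pi}\frac r{t^2}\,(t-r-\pi)^2\,dt\le\frac{\pi^3}{3r}.
\]
Every pair in the plan satisfies $r\ge\max\{v-\pi,a\}=\max\{X,a\}$. Integrating over pools and applying Lemma \ref{lem:pure} gives the bound.\qed

\end{document}
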